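\documentclass[a4paper,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\ER}{\exists\RR}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Flexible Labelings of Graphs:\\ Invariants, Injectivity and Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph has a flexible labeling in the plane if and only if it has a NAC-coloring.
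We strengthen this theorem and show where it stops.
NAC-colorings decide for every quadratic invariant, such as a distance, an angle or an area,
whether it can vary in some motion. They also decide whether one prescribed pair of vertices can be kept apart.
If we ask for two such pairs, for injective realizations, or for two degrees of freedom,
then the existence of a suitable labeling is complete for the existential theory of the reals.
\end{abstract}

\section{Introduction}

A graph whose edges are labeled by positive numbers describes a planar mechanism:
the vertices are joints and the labels are the lengths of the bars.
The labeling is called flexible if the mechanism has infinitely many positions up to rotations and translations.
Grasegger, Legersk\'y and Schicho~\cite{GLS} proved that a connected graph has a flexible labeling
exactly when it has a NAC-coloring, that is, a coloring of the edges using both red and blue
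in which no cycle contains a color exactly once.
Their theorem does not say which parts of the graph can move, or with how many degrees of freedom.
Moreover, the motions constructed from the colorings often put several vertices on the same point.
They therefore asked for a characterization of the graphs having a flexible labeling with injective realizations.
Such graphs are now called movable.

This paper has two main results. The first one strengthens the characterization.
For every quadratic function of the vertices that is invariant under rotations and translations,
we give a condition on NAC-colorings which is equivalent to the function being constant in all motions for all labelings.
For instance, the distance between two vertices can vary if and only if
some NAC-coloring has no monochromatic path between them.
We also characterize when a graph can move while one given pair of vertices stays apart.
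If the pair is an edge, this is the theorem of~\cite{GLS}.

The second result shows that one pair and one degree of freedom is the exact limit.
Suppose that we ask for a labeling with $k$ degrees of freedom in which $p$ given pairs of vertices stay apart.
For $k=1$ and $p\le 1$, the problem is solved by NAC-colorings and it is NP-complete.
We prove that it is $\ER$-complete for all other $k\geq 1$ and $p\geq 0$,
and that movability is $\ER$-complete even for graphs of bounded degree.
Here $\ER$ is the class of problems that reduce in polynomial time
to the solvability of polynomial equations and inequalities over~$\RR$.
So, unless $\NP=\ER$, movable graphs cannot be characterized by colorings,
or by any other certificates that can be checked in polynomial time.
Independently of this hypothesis, we show that the edge lengths of a movable graph
may be forced to involve any given real number field.

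The closest earlier work is~\cite{GLSinjective}. There it is shown that a path which is monochromatic in all NAC-colorings
keeps the distance between its ends constant.
In our criterion the path may depend on the coloring, and the condition becomes necessary as well as sufficient.
The same paper derives a necessary condition for movability, which is sufficient up to eight vertices but not in general.
The existence of a NAC-coloring is NP-complete by Garamv\"olgyi~\cite{Garamvolgyi},
also for maximum degree five by La\v{s}tovi\v{c}ka and Legersk\'y~\cite{LL}.
Clinch et al.~\cite{Clinch} settled it for Laman graphs, proving the conjecture made in~\cite{GLS}.
We are not aware of an earlier hardness result for movability.
Universality and hardness theorems are well known for linkages with \emph{given} edge lengths~\cite{Kempe,KM,Schaefer,Abel}.
They do not apply here, because their constructions depend on the lengths, whereas we can prescribe only the graph.

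Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:invariants} contains the strengthened characterization.
We use it in Section~\ref{sec:types} to build graphs in which prescribed sets of edges always rotate together.
In Section~\ref{sec:configurations}, such graphs encode point configurations in the plane.
The consequences for complexity and for edge lengths are drawn in Section~\ref{sec:limits}.

\section{Labelings of Graphs and their Motions}\label{sec:prelim}

In this section, we collect the definitions and recall the motion that comes from a NAC-coloring.
All graphs are finite, simple and connected, and have at least one edge.
We identify the plane with~$\CC$ and write $S^1$ for the unit circle.
The complex linear span is denoted by $\spn{\cdots}$.

\begin{defn}
Let $G=(V_G,E_G)$ be a graph with a fixed edge $\bar u\bar v$, and let $\lambda\colon E_G\to\RR_+$ be a \emph{labeling}.
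We denote by $\Real(G,\lambda)$ the set of all \emph{realizations} $\rho\colon V_G\to\CC$ such that
\[
\rho(\bar u)=0\,,\qquad \rho(\bar v)=\lambda(\bar u\bar v)\,,\qquad |\rho(u)-\rho(v)|=\lambda(uv)\quad\text{for all } uv\in E_G\,.
\]
For a set $P$ of pairs of distinct vertices, $\Real_P(G,\lambda)$ consists of those $\rho\in\Real(G,\lambda)$
for which $\rho(u)\neq\rho(v)$ whenever $\{u,v\}\in P$.
The labeling is \emph{flexible} if $\Real(G,\lambda)$ is infinite.
It is \emph{proper flexible} if $\Real(G,\lambda)$ contains infinitely many injective realizations.
A graph with a proper flexible labeling is \emph{movable}.
\end{defn}

The fixed edge only serves to remove rotations and translations, and its choice does not matter.
The sets above are semialgebraic, and the number of degrees of freedom is their real dimension.

A \emph{Nash function} is a function that is both real analytic and semialgebraic.
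A \emph{motion} of~$G$ is a non-constant Nash map from an open interval to $\Real(G,\lambda)$, for some labeling~$\lambda$.
It \emph{separates} two vertices $u,v$ if the function $\rho(u)-\rho(v)$ is not identically zero.
A semialgebraic set has dimension at least~$k$ if and only if it contains the image of a Nash embedding of $(0,1)^k$,
see~\cite[Section~2.9]{BCR}.
Since a nonzero Nash function on an interval has finitely many zeros, $\dim\Real_P(G,\lambda)\ge1$ holds
if and only if some motion with labeling~$\lambda$ separates all pairs in~$P$.

Finitely many complex-valued Nash functions on an interval, not all constant, generate a function field $F$ in one variable over~$\CC$.
By a \emph{valuation} we mean a discrete valuation $\nu\colon F^*\to\ZZ$ that is trivial on~$\CC$.
It is the order of vanishing for some embedding of $F$ into a field $\CC((s))$ of Laurent series.
An element $f\in F^*$ is constant if and only if it has no pole, i.e., $\nu(f)\geq0$ for all valuations~$\nu$.

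\begin{defn}
A \emph{NAC-coloring} of $G$ is a surjective map $E_G\to\{\text{red},\text{blue}\}$
such that no cycle has exactly one red edge or exactly one blue edge.
Its \emph{red components} are the vertex sets of the connected components of the graph formed by $V_G$ and the red edges.
\emph{Blue components} are defined in the same way.
\end{defn}

The ends of a blue edge lie in different red components, and vice versa.
Let $f\colon V_G\to\CC$ be constant on each red component, with different values on different red components,
and let $g$ have the same property for the blue components. In the family
\begin{equation}\label{eq:grid}
\rho_\theta=f+e^{\ci\theta}g\,,
\end{equation}
every blue edge is a nonzero constant vector and every red edge is a nonzero constant multiple of $e^{\ci\theta}$.
After parametrizing the circle rationally and moving the fixed edge into place, we obtain a motion.
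We call it a \emph{grid motion}. This is the zigzag construction of~\cite{GLS}.

\section{Invariants of Motions and NAC-colorings}\label{sec:invariants}

In this section, we show that grid motions detect every change of a quadratic invariant.
The way of obtaining colorings from valuations is taken from~\cite{GLS,GLSinjective}.
The additional step is to use all thresholds of a valuation together, on the full Laurent expansion of the motion.

\begin{defn}
A \emph{quadratic invariant} of $G$ is a function $Q(\rho)=h(\rho,\overline{\rho})$,
where $h\colon\CC^{V_G}\times\CC^{V_G}\to\CC$ is a bilinear form that vanishes whenever one of its arguments is a constant function.
\end{defn}

Such a function does not change under rotations and translations.
We write $\chi_A$ for the indicator function of a set $A\subseteq V_G$.

\begin{thm}\label{thm:invariants}
For a quadratic invariant $Q(\rho)=h(\rho,\overline\rho)$ of a graph~$G$, the following are equivalent.
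\begin{enumerate}
\item $Q$ is constant along every motion of~$G$, for every labeling.
\item $Q$ is constant along every grid motion of~$G$.
\item $h(\chi_R,\chi_B)=0$ for every NAC-coloring of~$G$, every red component~$R$ and every blue component~$B$.
\end{enumerate}
\end{thm}
\begin{proof}
$1\implies2$ is clear.

$2\implies3$: Take $f$ and $g$ in~\eqref{eq:grid} to be real. Then
\[
Q(\rho_\theta)=h(f,f)+h(g,g)+e^{-\ci\theta}h(f,g)+e^{\ci\theta}h(g,f)\,,
\]
so $h(f,g)=0$. The functions $\chi_R$ and $\chi_B$ are limits of such functions $f$ and~$g$.

$3\implies1$: Let $\rho$ be a motion, and let $F$ be the field generated by the functions
$W(v)=\rho(v)$ and $Z(v)=\overline{\rho(v)}$ for $v\in V_G$. We show that $h(W,Z)\in F$ has no pole.
Fix a valuation $\nu$ and expand
\[
W=\sum_\alpha s^\alpha w_\alpha\,,\qquad Z=\sum_\beta s^\beta z_\beta\,,\qquad w_\alpha,z_\beta\in\CC^{V_G}.
\]
It suffices to prove that $h(w_\alpha,z_\beta)=0$ whenever $\alpha+\beta<0$.

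For an edge $e=uv$, put $W_e=W(u)-W(v)$ and $Z_e=Z(u)-Z(v)$.
Their product is the nonzero constant $\lambda(e)^2$, so $\nu(Z_e)=-\nu(W_e)$.
Color $e$ red if $\nu(W_e)>\alpha$, and blue otherwise. Thus $e$ is blue if and only if $\nu(Z_e)\ge-\alpha$.
Along a cycle, the $W_e$ sum to zero with suitable signs, and so do the~$Z_e$.
By the first relation, a cycle cannot have exactly one blue edge. By the second, it cannot have exactly one red edge.

On a red edge $uv$ we have $w_\alpha(u)=w_\alpha(v)$.
On a blue edge $uv$ we have $z_\beta(u)=z_\beta(v)$, because $\beta<-\alpha$.
If only one color occurs, then $w_\alpha$ or $z_\beta$ is constant on~$V_G$, and $h(w_\alpha,z_\beta)=0$.
Otherwise we have a NAC-coloring for which $w_\alpha$ is a linear combination of the~$\chi_R$
and $z_\beta$ is a linear combination of the~$\chi_B$. Then $h(w_\alpha,z_\beta)=0$ by assumption.
\end{proof}

For the usual geometric quantities, the third condition becomes purely combinatorial.

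\begin{cor}\label{cor:invariants}
Let $G$ be a graph and let $u,v$ be distinct vertices.
\begin{enumerate}
\item The distance between $u$ and $v$ varies in some motion if and only if
there is a NAC-coloring with no monochromatic path from $u$ to~$v$.
\item The oriented angle between two edges varies in some motion if and only if
there is a NAC-coloring in which they have different colors.
\item The signed area enclosed by an oriented cycle is constant in all motions if and only if,
for every NAC-coloring and all red and blue components $R$ and~$B$,
the cycle changes from red to blue at as many vertices of $R\cap B$ as it changes from blue to red.
\item Some motion separates $u$ and $v$ if and only if
there is a NAC-coloring in which $u$ and $v$ are not joined both by a red path and by a blue path.
\end{enumerate}
\end{cor}
\begin{proof}
For vertices $u,v,u',v'$, consider the form
\begin{equation}\label{eq:form}
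h(w,z)=\bigl(w(u)-w(v)\bigr)\bigl(z(u')-z(v')\bigr)\,.
\end{equation}
It violates the third condition of Theorem~\ref{thm:invariants} exactly if some NAC-coloring has
$u,v$ in different red components and $u',v'$ in different blue components.
Taking $(u',v')=(u,v)$ gives the first statement, and taking two edges gives the second.

The signed area of a cycle $(v_0,\dots,v_m=v_0)$ is $h(\rho,\overline\rho)/4\ci$, where
\[
h(w,z)=\sum_{j=0}^{m-1}\bigl(z(v_j)w(v_{j+1})-z(v_{j+1})w(v_j)\bigr)\,.
\]
For $w=\chi_R$ and $z=\chi_B$, a red edge contributes $\chi_{R\cap B}(v_j)-\chi_{R\cap B}(v_{j+1})$,
and a blue edge contributes the negative of this expression.
So $h(\chi_R,\chi_B)$ is twice the difference of the two numbers in the third statement.

If a NAC-coloring as in the fourth statement exists, then its grid motions separate $u$ and~$v$.
If none exists, then $u$ and $v$ always lie in a common red component.
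By~\eqref{eq:form}, the product $(\rho(u)-\rho(v))\overline{(\rho(u')-\rho(v'))}$
is then constant along each motion, for every edge $u'v'$.
The fixed edge shows that $\rho(u)-\rho(v)$ is constant.
If this constant were nonzero, all edge vectors would be constant, which is impossible in a motion.
\end{proof}

If $uv$ is an edge, then every motion separates $u$ and~$v$, and every NAC-coloring satisfies the condition in the fourth statement.
Hence that statement contains the main theorem of~\cite{GLS}.
The next example, also from~\cite{GLS}, shows that grid motions do not suffice for separating several pairs at once.

\begin{exmp}
Let $u,v$ be the vertices of degree three in $K_{2,3}$.
In a NAC-coloring, the three paths from $u$ to $v$ are either all monochromatic or all bichromatic.
In the first case, $u$ and $v$ coincide in the grid motions. In the second case, two of the other vertices coincide.
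Nevertheless, $K_{2,3}$ is movable.
\end{exmp}

\section{Graphs with Prescribed Rotations}\label{sec:types}

In this section, we construct graphs in which given sets of edges rotate together in every motion,
whatever the labeling is. Cycles in such a graph impose linear relations on the rotations.

\begin{defn}
A \emph{typed graph} is a graph $H$ with a surjective map $\tau$ from $E_H$ to a finite set $\Phi$ of \emph{types},
one of which is the \emph{base type}.
Let $\zeta_\varphi\colon X\to S^1$, $\varphi\in\Phi$, be functions on a set~$X$, where $\zeta_\varphi=1$ for the base type.
A map $\rho\colon X\to\CC^{V_H}$ is a \emph{typed family with rotations} $\zeta_\varphi$
if for every edge $uv$ there is a constant $c_{uv}\ne0$ such that
\[
\rho(u)-\rho(v)=c_{uv}\,\zeta_{\tau(uv)}\quad\text{on } X\,.
\]
\end{defn}

We always choose the fixed edge to be of the base type.
After this edge is moved into place, a typed family has values in $\Real(H,\lambda)$ for $\lambda(uv)=|c_{uv}|$.

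The following construction forces all motions to be typed.
Prisms were used in~\cite{LL} for a similar purpose, namely to force equal colors.

\begin{defn}
Let $H$ be a typed graph with $\Phi=\{\varphi_1,\dots,\varphi_m\}$.
Let $T$ be the chain of triangles $\Delta_j=\{\xi_{j-1},\eta_j,\xi_j\}$, $1\le j\le m$.
The graph $\Gamma(H)$ has the vertex set $V_H\times V_T$ and the following typed edges:
\begin{enumerate}
\item $(v,\xi)(w,\xi)$ of type $\tau(vw)$, for $vw\in E_H$ and $\xi\in V_T$,
\item the edges of the triangle $\{v\}\times\Delta_j$, of type $\varphi_j$, for $v\in V_H$ and $1\le j\le m$,
\item for each $vw\in E_H$, oriented arbitrarily, one \emph{brace} $(v,\eta_j)(w,\xi_j)$ of type $\varphi_j$, where $\varphi_j=\tau(vw)$.
\end{enumerate}
We identify $H$ with the subgraph of $\Gamma(H)$ on $V_H\times\{\xi_0\}$.
\end{defn}

If $H$ has maximum degree at most $4$, then $\Gamma(H)$ has maximum degree at most~$12$,
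since each of the three kinds of edges contributes at most~$4$.

\begin{lem}\label{lem:gamma}
Let $H$ be a typed graph.
\begin{enumerate}
\item Every Nash map from an open interval or an open square to $\Real(\Gamma(H),\lambda)$
is a typed family whose rotations are Nash functions.
\item Every typed family of $H$ extends to a typed family of $\Gamma(H)$ with the same rotations.
If it is injective at a parameter $x_0\in X$, then the extension can be chosen injective at~$x_0$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Take a NAC-coloring of $\Gamma(H)$ and regard the colors as elements of $\ZZ/2\ZZ$.
Triangles are monochromatic, and the colors on a 4-cycle sum to zero.
For $vw\in E_H$, consider the prism on $\{v,w\}\times\Delta_j$.
Adding the equations of its three quadrilaterals shows that its two triangles have the same color.
The same equations then show that the three edges between the triangles have a common color.
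Since $H$ is connected, all triangles $\{v\}\times\Delta_j$ have one color $\delta_j$.
Since $T$ is connected, all copies of an edge $vw\in E_H$ have one color.
If $\tau(vw)=\varphi_j$, then the triangle $(v,\eta_j),(w,\eta_j),(w,\xi_j)$ shows that these copies and the brace have the color~$\delta_j$.

Thus edges of the same type have the same color in every NAC-coloring.
By Corollary~\ref{cor:invariants}, the quotient of their edge vectors is constant along every motion.
It is therefore constant on an open square as well, as we see by restricting to lines.
Let $\zeta_\varphi$ be the unit vector along one edge of type~$\varphi$, where we use the fixed edge for the base type.

2. Put $\rho(v,\xi)=\rho(v)+\kappa(\xi)$, where $\kappa(\xi_0)=0$ and
\[
\kappa(\eta_j)=\kappa(\xi_{j-1})+\beta_j\zeta_{\varphi_j}\,,\qquad \kappa(\xi_j)=\kappa(\xi_{j-1})+\gamma_j\zeta_{\varphi_j}
\]
with generic $\beta_j,\gamma_j\in\CC$.
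Each edge vector is a nonzero constant multiple of the rotation of its type. For a brace, the constant is $c_{vw}+\beta_j-\gamma_j$.
If $\xi\ne\xi'$, then the value of $\rho(v,\xi)-\rho(w,\xi')$ at $x_0$ is a non-constant affine function of the $\beta_j$ and~$\gamma_j$,
so it is nonzero. If $\xi=\xi'$, it equals $\rho(v)-\rho(w)$.
\end{proof}

We assemble typed graphs from small pieces, called \emph{gadgets}.
A cycle whose edges have the types $\psi_1,\dots,\psi_r$ forces a linear relation among $\zeta_{\psi_1},\dots,\zeta_{\psi_r}$
in which all coefficients are nonzero. Conversely, such a relation gives a typed family of the cycle.
To allow zero coefficients, we use each type twice.
For $\Psi=\{\psi_1,\dots,\psi_r\}$, a \emph{$\Psi$-path} is a path whose edges have the types
$\psi_1,\dots,\psi_r,\psi_1,\dots,\psi_r$, in this order.

\begin{lem}\label{lem:path}
In a typed family, the ends of a $\Psi$-path differ by an element of $\spn{\zeta_\psi:\psi\in\Psi}$.
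Conversely, positions of the ends with such a difference extend to a typed family of the path.
At a given parameter~$x_0$, the inner vertices can be chosen distinct from each other and from finitely many given points.
\end{lem}
\begin{proof}
The first claim is clear. If the difference is $\sum_j c_j\zeta_{\psi_j}$, give the edges the coefficients
$\gamma_1,\dots,\gamma_r,c_1-\gamma_1,\dots,c_r-\gamma_r$ with generic~$\gamma_j$.
The position of an inner vertex at $x_0$ is an affine function of the~$\gamma_j$.
It involves exactly the indices $1,\dots,q$ for some $q\geq1$, or exactly the indices $q,\dots,r$ for some $q\geq2$.
These index sets are nonempty and different for different inner vertices.
\end{proof}

So an edge of type $\varphi$, together with a $\Psi$-path between its ends,
is a gadget expressing the condition $\zeta_\varphi\in\spn{\zeta_\psi:\psi\in\Psi}$.
Note that this gadget is a cycle.

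To \emph{join} a list of disjoint gadgets, we pick one vertex in each of them
and connect consecutive picked vertices by an edge of the base type.
Typed families of the gadgets with the same rotations combine to a typed family of the joined graph:
translate them so that the picked vertices are at generic constant positions.
If each of them is injective at~$x_0$, then so is the result.

\section{Motions and Point Configurations}\label{sec:configurations}

In this section, we assign to a matroid of rank three a graph that has a motion with more than two independently directed classes of edges
precisely if the matroid can be represented by real points. We then derive three reductions from this.

Let $M$ be a simple matroid of rank three on $\{1,\dots,n\}$, where $n$ is even.
We call its dependent triples \emph{collinear}. Every pair of elements lies in a triple that is not collinear.
The matroid is representable over~$\RR$ if and only if there are $n$ distinct points in $\RR^2$ with exactly these collinear triples.

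Put $N=\{\pm1,\dots,\pm n\}$. Whenever the letters $i,j,l$ occur together below,
they denote elements of $N$ with pairwise different absolute values.
We call $i,j,l$ collinear if $|i|,|j|,|l|$ are collinear in~$M$.
Let $\Phi$ consist of the sets $\emptyset$, $\{i\}$, $\{i,j\}$ and $\{i,j,l\}$, with $\emptyset$ as the base type.
We write $\zeta_i,\zeta_{ij},\zeta_{ijl}$ for the rotations and impose the following conditions, for all $i,j,l$.
\begin{enumerate}
\item[(C1)] For $I=\emptyset$ and for $I=\{l\}$, there is a linear relation with four nonzero coefficients among
$\zeta_I,\ \zeta_{I\cup\{i\}},\ \zeta_{I\cup\{i,j\}},\ \zeta_{I\cup\{j\}}$.
\item[(C2)] $\zeta_j\in\spn{1,\zeta_l,\zeta_{ij},\zeta_{ijl}}$.
\item[(C3)] $1\in\spn{\zeta_i,\zeta_{ij},\zeta_{-i},\zeta_{-i,j}}$.
\item[(C4)] $\zeta_i\in\spn{1,\zeta_{ij},\zeta_{il},\zeta_{jl}}$ if $i,j,l$ are not collinear.
\item[(C5)] $\zeta_{ij}\in\spn{1,\zeta_{il},\zeta_{jl}}$ if $i,j,l$ are collinear.
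\end{enumerate}
For (C1), we take as a gadget a 4-cycle with the types in the listed order.
For the other conditions, we take the gadgets of Section~\ref{sec:types}.
Let $H_M$ be the typed graph obtained by joining all of them. Its maximum degree is~$4$.

The intended solutions are products of M\"obius functions.
We call numbers $a_i\in\CC\setminus\RR$, $i\in N$, \emph{admissible}
if $\{a_i,\overline{a}_i\}\cap\{a_j,\overline{a}_j\}=\emptyset$ for all $i,j$. For such numbers, we put
\[
\omega_i=\frac{t-a_i}{t-\overline{a}_i}\,,\qquad \omega_I=\prod_{i\in I}\omega_i\,,\qquad \pi_i=\bigl(\re a_i,|a_i|^2\bigr)\in\RR^2\,.
\]
These functions have absolute value one for real~$t$.

\begin{lem}\label{lem:moebius}
For admissible numbers, the functions $1,\omega_i,\omega_j,\omega_l$ are linearly independent, and
\begin{equation}\label{eq:square}
\omega_i\omega_j=c_{ij}+s_{ij}\,\omega_i+s_{ji}\,\omega_j\,,\qquad s_{ij}=\frac{\overline{a}_i-a_j}{\overline{a}_i-\overline{a}_j}\,,
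\end{equation}
where all three coefficients are nonzero. Moreover:
\begin{enumerate}
\item $\omega_i\in\spn{1,\omega_i\omega_j,\omega_i\omega_l,\omega_j\omega_l}$ if and only if $\pi_i,\pi_j,\pi_l$ are not on a line;
\item $\omega_i\omega_j\in\spn{1,\omega_i\omega_l,\omega_j\omega_l}$ if and only if $\pi_i,\pi_j,\pi_l$ are on a line.
\end{enumerate}
\end{lem}
\begin{proof}
Independence holds because the poles are distinct.
Since $s_{ij}=\omega_j(\overline{a}_i)$, the function $\omega_i\omega_j-s_{ij}\omega_i-s_{ji}\omega_j$ has no pole,
so it is a constant~$c_{ij}$. Admissibility gives $s_{ij}\neq0$, and evaluation at $a_i$ gives $c_{ij}=-s_{ji}\omega_j(a_i)\ne0$.

Modulo constants, the coordinates of $\omega_i\omega_j$, $\omega_i\omega_l$, $\omega_j\omega_l$
with respect to $\omega_i,\omega_j,\omega_l$ are the rows of
\[
A=\begin{pmatrix}s_{ij}&s_{ji}&0\\ s_{il}&0&s_{li}\\ 0&s_{jl}&s_{lj}\end{pmatrix}.
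\]
The last two rows are independent and their span does not contain $(1,0,0)$.
Hence the first membership holds if and only if $\det A\neq0$, and the second holds if and only if $\det A=0$.
We have $\det A=-(s_{ij}s_{jl}s_{li}+s_{ji}s_{lj}s_{il})$.
Multiplying this by $-(\overline{a}_i-\overline{a}_j)(\overline{a}_j-\overline{a}_l)(\overline{a}_l-\overline{a}_i)$ gives
\begin{multline*}
(\overline{a}_i-a_j)(\overline{a}_j-a_l)(\overline{a}_l-a_i)+(a_i-\overline{a}_j)(a_j-\overline{a}_l)(a_l-\overline{a}_i)\\
=\det\begin{pmatrix}1&a_i+\overline{a}_i&a_i\overline{a}_i\\ 1&a_j+\overline{a}_j&a_j\overline{a}_j\\ 1&a_l+\overline{a}_l&a_l\overline{a}_l\end{pmatrix},
\end{multline*}
as one checks by expanding. The last determinant vanishes exactly if the three points are on a line.
\end{proof}

\begin{exmp}
For $a_1=\ci$ and $a_2=2\ci$, equation~\eqref{eq:square} reads $\omega_1\omega_2=1-3\omega_1+3\omega_2$.
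The corresponding 4-cycle moves as an antiparallelogram with sides $1,3,1,3$.
Antiparallelograms are the building blocks of Kempe's linkages~\cite{Kempe}.
They are also used in~\cite{Gallet} to realize rational motions, and our linkages are of a similar kind.
\end{exmp}

\begin{lem}\label{lem:existence}
If $M$ is representable over~$\RR$, then there are admissible numbers with $a_{-i}=\overline{a}_i$
such that the functions $\zeta_I=\omega_I$ satisfy \textup{(C1)--(C5)}.
\end{lem}
\begin{proof}
Translate a representation so that its points $(x_i,y_i)$ lie above the parabola $y=x^2$.
For $i>0$, put $a_i=x_i+\ci\sqrt{y_i-x_i^2}$ and $a_{-i}=\overline{a}_i$.
These numbers are admissible and $\pi_{\pm i}=(x_i,y_i)$. So (C1), (C4) and (C5) follow from Lemma~\ref{lem:moebius}.

Let $\mathcal L$ be the space of polynomials of degree at most one. Then $\spn{1,\omega_l}=\mathcal L/(t-\overline{a}_l)$.
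After multiplication by $(t-\overline{a}_i)(t-\overline{a}_j)(t-\overline{a}_l)$, the span in (C2) becomes
\[
(t-\overline{a}_i)(t-\overline{a}_j)\mathcal L+(t-a_i)(t-a_j)\mathcal L\,.
\]
The two quadratics are coprime, so this is the space of all polynomials of degree at most three. This proves (C2).

Finally, $\spn{\omega_i,\omega_i\omega_j}=\omega_i\mathcal L/(t-\overline{a}_j)$ contains $(t-a_i)/(t-\overline{a}_j)$.
In the same way, $\spn{\omega_{-i},\omega_{-i}\omega_j}$ contains $(t-\overline{a}_i)/(t-\overline{a}_j)$.
These two functions span $\mathcal L/(t-\overline{a}_j)$, which contains~$1$. This proves (C3).
\end{proof}

The key step is that there are no other solutions, apart from those with at most two classes of proportional rotations.

\begin{prop}\label{prop:classification}
Let $\zeta_I$, $I\in\Phi$, be Nash functions from an open interval to $S^1$ that satisfy $\zeta_\emptyset=1$ and \textup{(C1)--(C5)}.
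Then one of the following holds.
\begin{enumerate}
\item[\textup{(A)}] All $\zeta_I$ are constant.
\item[\textup{(B)}] There is $i\in N$ such that $\zeta_i$ is not constant, $\zeta_I/\zeta_i$ is constant if $i\in I$,
and $\zeta_I$ is constant if $i\notin I$.
\item[\textup{(C)}] The $\zeta_I$ generate a field $\CC(t)$, and there are admissible numbers such that all $\zeta_I/\omega_I$ are constant.
The points $\pi_1,\dots,\pi_n$ represent~$M$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that (A) fails, and let $F$ be the field generated by the~$\zeta_I$.
Condition (C1) puts each of its four functions into the span of the other three.
So all conditions yield \emph{relations} of the form $\zeta_\varphi\in\spn{\zeta_\psi:\psi\in\Psi}$.
Complex conjugation turns such a relation into $1/\zeta_\varphi\in\spn{1/\zeta_\psi:\psi\in\Psi}$.
Hence every valuation $\nu$ of $F$ satisfies
\begin{equation}\label{eq:between}
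\min_{\psi\in\Psi}\nu(\zeta_\psi)\le\nu(\zeta_\varphi)\le\max_{\psi\in\Psi}\nu(\zeta_\psi)\,.
\end{equation}

\emph{Step 1: $\zeta_I$ is a constant multiple of $\prod_{i\in I}\zeta_i$.}
Fix $\nu$ and an integer~$\alpha$. Let $\varepsilon_\alpha(I)$ be $1$ if $\nu(\zeta_I)>\alpha$, and $0$ otherwise.
Put $\varepsilon(I)=|\varepsilon_\alpha(I)-\varepsilon_\alpha(\emptyset)|$.
By~\eqref{eq:between}, if $\varepsilon$ is constant on the set $\Psi$ of a relation, then it has the same value at~$\varphi$.
In particular, the four values of $\varepsilon$ in (C1) have an even sum. By induction on~$|I|$,
\[
\varepsilon(I)\equiv|I\cap S|\pmod 2\,,\qquad\text{where } S=\{i\in N:\varepsilon(\{i\})=1\}\,.
\]

We claim that $|S|\le1$. Suppose that $S$ contains $i$ and $j$ with different absolute values,
and choose $l$ such that $i,j,l$ are not collinear.
If $l\notin S$, then $\varepsilon$ is $1$ on the left side of (C2) and $0$ on all types on the right side.
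If $l\in S$, the same happens in (C4).
The remaining possibility is $S=\{i,-i\}$. Then $\varepsilon$ is $0$ on the left side of (C3) and $1$ on all types on the right side.
Each case is a contradiction, and the claim follows.

Consequently, $\varepsilon_\alpha(I)$ is an affine function of the indicator vector of~$I$, over the integers.
For large $K$ we have $\nu(\zeta_I)=-K+\sum_{\alpha=-K}^{K-1}\varepsilon_\alpha(I)$, so $\nu(\zeta_I)$ is affine too.
Since $\nu(\zeta_\emptyset)=0$, we get $\nu(\zeta_I)=\sum_{i\in I}\nu(\zeta_i)$.
This holds for all~$\nu$, which completes the step.

\emph{Step 2: no valuation is nonzero on both $\zeta_i$ and $\zeta_j$.}
Otherwise the maximum of $0$, $\nu(\zeta_i)$, $\nu(\zeta_j)$, $\nu(\zeta_i)+\nu(\zeta_j)$ is attained exactly once.
This contradicts~\eqref{eq:between} for (C1).

\emph{Step 3: exactly one of the $\zeta_i$ is non-constant, or all of them are.}
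Call $i$ \emph{active} if $\zeta_i$ is not constant. By Step~1, some index is active, and (B) holds if there is only one.
Suppose that there are at least two.

If the active indices are just $i$ and $-i$, then (C3) and Step~1 give $1=c\,\zeta_i+c'\zeta_{-i}$,
where $c$ and $c'$ must be nonzero. Then $|1-c\,\zeta_i|$ is constant, so $\zeta_i$ takes at most two values, a contradiction.
Thus there are active indices $i,j$ with different absolute values.
If $l$ were not active, then (C2) and Step~1 would give $\zeta_j=c+c'\zeta_i\zeta_j$, with $c'\ne0$.
Take a valuation with $\nu(\zeta_i)<0$. By Step~2, the left side has valuation zero and the right side has negative valuation.
So every $l$ with $|l|\ne|i|,|j|$ is active.
Applying this to the pairs $j,l$ and $i,l$ shows that $-i$ and $-j$ are active as well.

\emph{Step 4: if all indices are active, then \textup{(C)} holds.}
By (C1) and Step~1, there is a relation $c_0+c_1\zeta_i+c_2\zeta_i\zeta_j+c_3\zeta_j=0$ with nonzero coefficients.
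As $\zeta_i$ and $\zeta_j$ are not constant, $\zeta_j$ is the image of $\zeta_i$ under a M\"obius transformation.
This transformation maps an arc of $S^1$ into~$S^1$, hence it preserves~$S^1$.
It follows that every $\zeta_j$ is such an image of $\zeta_1$; for $\zeta_{-1}$ we pass through~$\zeta_2$.

Let $t\in F$ be the image of $\zeta_1$ under a M\"obius transformation that maps $S^1$ onto $\RR\cup\{\infty\}$.
Then $F=\CC(t)$, and each $\zeta_j$ is a M\"obius function of $t$ mapping $\RR\cup\{\infty\}$ onto~$S^1$.
So it is a constant multiple of $(t-a_j)/(t-\overline{a}_j)$ for some $a_j\notin\RR$.
These numbers are admissible by Step~2. The points $\pi_1,\dots,\pi_n$ are distinct, since $\pi_j$ determines $\{a_j,\overline{a}_j\}$.
They represent $M$ by (C4), (C5) and Lemma~\ref{lem:moebius}.
\end{proof}

It remains to rule out case (B). We do this in three ways: by injectivity, by two pairs of vertices,
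and by a second degree of freedom.

\begin{thm}\label{thm:universal}
From $M$ one can construct in polynomial time graphs $G_0$, $G_1$, $G_2$ and a set $P$ of two pairs of vertices of $G_1$
such that the following are equivalent.
\begin{enumerate}
\item $M$ is representable over~$\RR$.
\item $G_0$ is movable.
\item $\dim\Real_P(G_1,\lambda)\ge1$ for some labeling~$\lambda$.
\item $\dim\Real(G_2,\lambda)\ge2$ for some labeling~$\lambda$.
\end{enumerate}
The graphs $G_0$ and $G_2$ have maximum degree at most~$12$.
\end{thm}
\begin{proof}
Each graph has the form $\Gamma(H)$, where $H$ contains the gadgets of $H_M$ and has polynomial size.
By Lemma~\ref{lem:gamma}, the rotations of any motion satisfy (C1)--(C5).
Whenever we assume statement~1, the functions $\omega_I$ are those of Lemma~\ref{lem:existence}.

\medskip
Let $G_0=\Gamma(H_M)$.

$1\implies2$: The functions $\omega_I$ give typed families of all gadgets, with parameter $t\in\RR$.
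The diagonals of a 4-cycle from (C1) are nonzero functions, since no two of the $\omega_I$ in it are proportional.
Choose $t_0\in\RR$ at which none of these diagonals vanishes.
By Lemmas~\ref{lem:path} and~\ref{lem:gamma}, we obtain a typed family of $G_0$ that is injective at~$t_0$.
It is not constant, so it is a motion that separates all pairs.

$2\implies1$: Apply Proposition~\ref{prop:classification} to a motion that separates all pairs.
Case (A) is impossible for a motion.
In case (B), consider a 4-cycle with the types $\emptyset,\{i\},\{i,j\},\{j\}$.
Two of its opposite vertices are joined by the edges of types $\{i\},\{i,j\}$, and also by the edges of types $\{j\},\emptyset$.
Their difference lies in $\spn{\zeta_i}\cap\spn{1}=\{0\}$, a contradiction. So (C) holds.

\medskip
To define $G_1$, let $N_1=\{i\in N:|i|\le n/2\}$ and $N_2=N\setminus N_1$. Both sets have $n$ elements.
For $b\in\{1,2\}$ and $b'=3-b$, we form a gadget with two vertices $v_b,w_b$ connected by the following internally disjoint paths:
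\begin{itemize}
\item one $\Psi$-path for $\Psi=\{\emptyset\}\cup\{\{j\}:j\in N_{b'}\}$,
\item for each $i\in N_b$, one $\Psi_i$-path for $\Psi_i=\{\{i\}\}\cup\{\{i,j\}:j\in N_{b'}\}$.
\end{itemize}
Let $H_1$ be obtained by joining these two gadgets and those of~$H_M$.
Put $G_1=\Gamma(H_1)$ and $P=\{\{v_1,w_1\},\{v_2,w_2\}\}$.

$1\implies3$: By partial fractions, $\spn{1,\omega_j:j\in N_{b'}}$ consists of all quotients of a polynomial of degree at most~$n$
by $\prod_{j\in N_{b'}}(t-\overline{a}_j)$. It therefore contains
\[
d_b=\frac{\prod_{i\in N_b}(t-a_i)}{\prod_{j\in N_{b'}}(t-\overline{a}_j)}\,,
\]
and also $d_b/\omega_i$ for each $i\in N_b$. So $d_b$ lies in the span belonging to each of the paths.
Lemmas~\ref{lem:path} and~\ref{lem:gamma} give a motion of $G_1$ in which $\rho(v_b)-\rho(w_b)=d_b\neq0$ for $b=1,2$.

$3\implies1$: Take a motion separating both pairs. Suppose that it is in case (B), with $i\in N_b$.
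The $\Psi$-path shows that $\rho(v_b)-\rho(w_b)$ is constant, and the $\Psi_i$-path shows that it lies in $\spn{\zeta_i}$.
Hence it is zero, a contradiction. So (C) holds.

\medskip
To define $G_2$, we take three copies of the gadgets of~$H_M$.
In the copy $b\in\{1,2,3\}$, each type $I\ne\emptyset$ is renamed $(b,I)$, while the base type is shared.
We add a \emph{closing cycle} that has one edge of the base type and one edge of type $(b,\{i\})$ for each $b$ and each $i\in N$.
Let $H_2$ be obtained by joining all these gadgets, and put $G_2=\Gamma(H_2)$.
All gadgets are cycles, so $H_2$ has maximum degree~$4$.

$1\implies4$: Since $\omega_{-i}=1/\omega_i$, the function $\sigma=\sum_{i\in N}\omega_i$ is real on~$\RR$.
It has poles, so it is not constant. Choose $t_0\in\RR$ with $\sigma(t_0)\ne0$ and $\sigma'(t_0)\ne0$. The set
\[
X=\{(t_1,t_2,t_3)\in\RR^3:\sigma(t_1)+\sigma(t_2)+\sigma(t_3)=3\sigma(t_0)\}
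\]
has dimension two by the implicit function theorem. On~$X$, take the rotations $\zeta_{(b,I)}=\omega_I(t_b)$.
The equation of $X$ is a relation with nonzero coefficients for the closing cycle.
So we obtain a typed family of~$G_2$, which is a semialgebraic map $X\to\Real(G_2,\lambda)$.
It is injective because $\omega_1(t_b)$ determines~$t_b$.

$4\implies1$: Suppose that $M$ is not representable over~$\RR$, and let $\rho$ be a Nash embedding of $X=(0,1)^2$ into $\Real(G_2,\lambda)$.
By Lemma~\ref{lem:gamma}, it is a typed family.
Choose two points of $X$ at which every non-constant quotient of two rotations takes different values.
This is possible because these finitely many functions are analytic.
On the line through the two points, each of the three copies is in case (A) or (B) of Proposition~\ref{prop:classification}.
By the choice of the line, the same description holds on all of~$X$.

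For each copy $b$ in case (B), let $y_b=\zeta_{(b,\{i\})}$ for its distinguished index~$i$.
Every edge vector is constant or a constant multiple of some~$y_b$. Hence the $y_b$ determine $\rho$, and their joint image has dimension two.
For each such~$b$, exactly one edge of the closing cycle has a type from the copy $b$ with non-constant rotation. Therefore
\[
c_0+\sum_b c_by_b=0\qquad\text{with all } c_b\ne0 \text{ for } b\geq1\,.
\]
This determines any one $y_b$ from the others. So all three copies are in case (B),
and the image of $(y_1,y_2)$ contains an open subset of $S^1\times S^1$.
On this subset, $|c_0+c_1y_1+c_2y_2|^2=|c_3|^2$.
By analyticity, the left side is constant on the whole torus.
But its Fourier coefficient at $y_1\overline{y}_2$ is $c_1\overline{c}_2\ne0$, a contradiction.
\end{proof}

\section{The Limits of the Characterization}\label{sec:limits}

In this section, we determine the complexity of the existence problem for every number of degrees of freedom and of separated pairs.
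We then give two consequences that do not refer to complexity.

We use the theorem of Kim, de Mesmay and Miltzow~\cite{KMM}, which goes back to Mn\"ev's universality theorem~\cite{Mnev}:
it is $\ER$-complete to decide whether a matroid of rank three, given by its independent sets, is representable over~$\RR$.
Deleting loops and all but one element of each parallel class does not affect representability over~$\RR$,
and neither does adding an element in general position.
So the problem stays $\ER$-complete for the matroids considered in Section~\ref{sec:configurations}.

\begin{thm}\label{thm:dichotomy}
Fix integers $k\ge1$ and $p\ge0$. Given a graph $G$ and a set $P$ of at most $p$ pairs of vertices,
consider the problem of deciding whether $\dim\Real_P(G,\lambda)\ge k$ for some labeling~$\lambda$.
\begin{enumerate}
\item If $k=1$ and $p\le1$, then the problem is NP-complete.
\item In all other cases it is $\ER$-complete.
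\item If $P$ is instead the set of all pairs, then it is $\ER$-complete for every~$k$.
Deciding movability is $\ER$-complete even for graphs of maximum degree at most~$12$.
\end{enumerate}
\end{thm}
\begin{proof}
For $k=1$ and $p\le1$, Corollary~\ref{cor:invariants} provides a NAC-coloring as a certificate.
It can be checked in polynomial time by computing its components.
NP-hardness holds already for $P=\emptyset$ by~\cite{Garamvolgyi}.

Theorem~\ref{thm:universal} gives $\ER$-hardness for movability, for $k=1$ and $p\geq2$, and for $k=2$ and every~$p$.
Attaching a pendant edge increases the dimension of a nonempty set of realizations by exactly one.
The same is true for injective realizations, since the new vertex only has to avoid finitely many points of a circle.
Attaching pendant edges to $G_2$ or $G_0$ therefore gives hardness for all larger~$k$.

It remains to prove membership in $\ER$, for arbitrary~$P$.
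We follow Koiran's method for the dimension of semialgebraic sets~\cite{Koiran}.
We have $\dim\Real_P(G,\lambda)\ge k$ if and only if the projection $Y_\lambda\subseteq\RR^k$ of this set
to some $k$ real coordinates has an interior point.
There are polynomially many choices of the coordinates, so we may fix one. Let $m=|E_G|$, $r=m+k+1$ and
\[
\Sigma=\bigl\{(x_1,\dots,x_r)\in\RR^{kr}:\ \exists\,\lambda\in\RR_+^m\ \exists\,x\in\RR^k\ \text{ with } x+x_j\in Y_\lambda\text{ for all } j\bigr\}\,.
\]
If some $Y_\lambda$ has an interior point, then $\Sigma$ is a neighborhood of the origin.
Otherwise, $\dim\Sigma\le m+k+r(k-1)=kr-1$, so $\Sigma$ has no interior point.

The set $\Sigma$ is defined by an existential formula of polynomial size with polynomials of degree at most two.
We apply singly exponential quantifier elimination~\cite[Theorem~14.16]{BPR}.
It shows that, for $D=2^L$ with $L$ a suitable polynomial in the input size,
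$\Sigma$ is a Boolean combination of sign conditions on nonzero integer polynomials
with degrees less than~$D$ and coefficients of absolute value less than~$2^D$. Substituting
\[
\gamma(\epsilon)=\bigl(\epsilon,\epsilon^D,\epsilon^{D^2},\dots,\epsilon^{D^{kr-1}}\bigr)
\]
turns each of them into a nonzero univariate polynomial with the same coefficients.
By Cauchy's bound, the latter has no root in $(0,\epsilon_0]$, where $\epsilon_0=2^{-D}$.
So either none of the points $\gamma(\epsilon)$ with $0<\epsilon\le\epsilon_0$ lies in~$\Sigma$,
or all of them are interior points of~$\Sigma$.
Hence some $Y_\lambda$ has an interior point if and only if $\gamma(\epsilon_0)\in\Sigma$.
The coordinates of $\gamma(\epsilon_0)$ arise from $1/2$ by $krL$ squarings,
so this is an existential sentence of polynomial size.
\end{proof}

The degree two in Theorem~\ref{thm:invariants} is also best possible.
Polynomials in $\rho$ and $\overline\rho$ that are invariant under rotations have only terms of even degree,
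and the theorem fails in degree four.

\begin{exmp}
Let $M$ be representable over~$\RR$. Let $W$ and $W'$ be the vectors of two edges of $G_1$ with the types $\{1\}$ and~$\emptyset$, and consider
\[
\bigl(\rho(v_1)-\rho(w_1)\bigr)\,\overline{\bigl(\rho(v_2)-\rho(w_2)\bigr)}\;W\,\overline{W'}\,.
\]
A grid motion has only two classes of proportional rotations, so it is in case (B) and this product vanishes.
In the motion constructed in the proof of Theorem~\ref{thm:universal}, the function $d_1$ is real and $d_2=1/d_1$.
There the product is a nonzero multiple of~$\omega_1$, so it is not constant.
\end{exmp}

Finally, a graph with a flexible labeling always has one with integer values, since $f$ and $g$ in~\eqref{eq:grid} can be chosen integral.
For proper flexible labelings, no single real number field suffices.

\begin{cor}
For every number field $K\subset\RR$ there is a movable graph with the following property:
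if the squares of the values of a proper flexible labeling lie in a number field~$K'$, then $K'$ contains a subfield isomorphic to~$K$.
\end{cor}
\begin{proof}
By a theorem of MacLane~\cite{MacLane}, there is a matroid of rank three that is representable over~$K$,
and only over number fields containing a copy of~$K$.
Simplify it and, if necessary, add an element in general position to obtain a matroid $M$ as in Section~\ref{sec:configurations}.
Then $G_0$ is movable. It suffices to show that $M$ is representable over~$K'$.

A motion that separates all pairs is in case (C) of Proposition~\ref{prop:classification}. Write $a_i=x_i+\ci y_i$.
By Lemma~\ref{lem:moebius}, the relation along the 4-cycle with the types $\emptyset,\{i\},\{i,j\},\{j\}$ is a multiple of~\eqref{eq:square}.
Comparing the lengths of its edges of types $\{i\}$ and $\{i,j\}$ shows that
\[
q_{ij}=|s_{ij}|^2=\frac{(x_i-x_j)^2+(y_i+y_j)^2}{(x_i-x_j)^2+(y_i-y_j)^2}
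\]
lies in~$K'$. It differs from~$1$, so $K'$ also contains
\[
g_{ij}=\frac{q_{ij}+1}{q_{ij}-1}=\frac{|a_i|^2+|a_j|^2-2x_ix_j}{2y_iy_j}\,.
\]
With $g_{ii}=1$, the matrix $(g_{ij})_{1\le i,j\le n}$ is the Gram matrix of the vectors $(1,x_i,|a_i|^2)/y_i$
for a nondegenerate symmetric bilinear form on~$\RR^3$. These vectors represent $M$ and span~$\RR^3$.
Hence the columns of the Gram matrix have the same linear dependencies as the vectors, and they represent $M$ over~$K'$.
\end{proof}

\section{Conclusion}

NAC-colorings determine which distances, angles and areas of a graph can change, and which single pairs of vertices can be kept apart.
Two pairs, a second degree of freedom, or injectivity already suffice to encode the representability of matroids over the reals.
This answers the question of~\cite{GLS} on injective realizations in the negative,
if a characterization is understood as a certificate checkable in polynomial time and if $\NP\neq\ER$.

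Our graphs have many redundant edges, and we have not tried to optimize the degree bound.
The method does not decide the complexity of movability for Laman graphs,
for which the existence of a flexible labeling can be tested in polynomial time~\cite{Clinch}.
It also leaves open the case of planar graphs.
Do NAC-colorings, perhaps together with linear algebra, characterize the movable graphs in one of these classes?

\begin{thebibliography}{99}

\bibitem{Abel}
Z.~Abel, E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, J.~Lynch, and T.~B. Schardl.
Who needs crossings? Hardness of plane graph rigidity.
In \emph{32nd International Symposium on Computational Geometry}, 2016.

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

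\bibitem{Clinch}
K.~Clinch, D.~Garamv\"olgyi, J.~Haslegrave, T.~Huynh, J.~Legersk\'y, and A.~Nixon.
Stable cuts, NAC-colourings and flexible realisations of graphs. arXiv:2412.16018.

\bibitem{Gallet}
M.~Gallet, C.~Koutschan, Z.~Li, G.~Regensburger, J.~Schicho, and N.~Villamizar.
Planar linkages following a prescribed motion.
\emph{Mathematics of Computation} 86, 2017. arXiv:1502.05623.

\bibitem{Garamvolgyi}
D.~Garamv\"olgyi.
Global rigidity of (quasi-)injective frameworks on the line.
\emph{Discrete Mathematics} 345, 2022.

\bibitem{GLS}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
Graphs with flexible labelings.
\emph{Discrete \& Computational Geometry} 62, 2019. arXiv:1708.05298.

\bibitem{GLSinjective}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
Graphs with flexible labelings allowing injective realizations.
\emph{Discrete Mathematics} 343, 2020. arXiv:1811.06709.

\bibitem{KM}
M.~Kapovich and J.~J. Millson.
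Universality theorems for configuration spaces of planar linkages.
\emph{Topology} 41, 2002.

\bibitem{Kempe}
A.~B. Kempe.
On a general method of describing plane curves of the $n$th degree by linkwork.
\emph{Proceedings of the London Mathematical Society} 7, 1876.

\bibitem{KMM}
E.~J. Kim, A.~de~Mesmay, and T.~Miltzow.
Representing matroids over the reals is $\ER$-complete.
\emph{Discrete Mathematics \& Theoretical Computer Science} 26:2, 2024. arXiv:2301.03221.

\bibitem{Koiran}
P.~Koiran.
The real dimension problem is $\mathrm{NP}_\RR$-complete.
\emph{Journal of Complexity} 15, 1999.

\bibitem{LL}
P.~La\v{s}tovi\v{c}ka and J.~Legersk\'y.
Flexible realizations existence: NP-completeness on sparse graphs and algorithms. arXiv:2412.13721.

\bibitem{MacLane}
S.~MacLane.
Some interpretations of abstract linear dependence in terms of projective geometry.
\emph{American Journal of Mathematics} 58, 1936.

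\bibitem{Mnev}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346, Springer, 1988.

\bibitem{Schaefer}
M.~Schaefer.
Realizability of graphs and linkages.
In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\end{thebibliography}

\end{document}
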